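\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand*{\norm}[1]{\left\|#1\right\|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\res}[2]{\mathrm{res}_{#2\leftarrow#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Small Set Expansion in High Dimensional Expanders:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the links of a simplicial complex are spectral expanders and $\beta$-coboundary expanders, then its small locally minimal $k$-cochains have large coboundaries. Kaufman and Mass [KM25] state this for all sheaves, all one-sided local spectral expanders, and cochains of weight up to about $\beta^{k+1}/(k+2)!$.

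We replace their case analysis by a single second moment recursion. We also show that their statement needs a correction: as printed, it is false for every large $k$. The recursion proves it in two corrected forms. For \emph{two-sided} expanders, it gives their conclusion with better constants. For \emph{one-sided} expanders, it gives their expansion constant for cochains of weight up to about $2^{-O(k^2)}\beta^{k+1}$, and our counterexample shows that an exponent of order $k^2$ is necessary.
\end{abstract}

\section{Introduction}
\subsection{Background}
\paragraph{Small set expansion.}
In an expander graph, a small set of vertices has an edge boundary proportional to its size. In a simplicial complex, sets of vertices are replaced by $k$-cochains $f$, and the edge boundary by the coboundary $\delta f$. A small cochain may itself be a coboundary, and then $\delta f=0$. One therefore asks for expansion only from \emph{locally minimal} cochains, those that no coboundary inside a single link makes lighter. A complex is a \emph{$(c_1,c_2)$-small set expander} if all such cochains of weight $\norm f\le c_1$ satisfy $\norm{\delta f}\ge c_2\norm f$.

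\paragraph{Local-to-global theorems.}
Kaufman, Kazhdan and Lubotzky~\cite{KKL14} and Evra and Kaufman~\cite{EK16} derived this property from expansion of the links, on their way to bounded degree cosystolic expanders. Their theorem was extended to other coefficient groups in~\cite{KM21} and to sheaves in~\cite{FK22}. Arguments of the same kind for sheaves on cubical complexes are used to construct quantum locally testable codes~\cite{DLV24,GJ26,CHLT26}.

\paragraph{The statement of Kaufman and Mass.}
Let $X$ be a $\lambda$-one-sided local spectral expander of dimension $d>k\ge1$, equipped with a sheaf. Suppose that for $0\le\ell\le k$ the links of the $\ell$-faces are $\beta_\ell$-coboundary expanders in dimension $k-\ell-1$. The main theorem of~\cite{KM25} (Theorem~3.2 there) asserts small set expansion in dimension $k$ with\footnote{The printed formula for $c_2$ has a stray factor $\norm f$, which is absent from its proof. We use the stronger reading, without this factor. Our counterexample applies to both readings.}
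\begin{equation}\label{eq:km}
c_1^{\KM}=\Big(\frac{\beta_k}{k+2}-\lambda\Big)\frac{\beta_0\dotsb\beta_{k-1}}{(k+1)!}-2\lambda,
\qquad
c_2^{\KM}=\frac{\beta_0\dotsb\beta_k}{k!\,(k+1)^4}.
\end{equation}

\subsection{Our contribution}
We give a short, self-contained proof of the following theorem.

\begin{theorem}[Main theorem, informal]\label{thm:informal}
Let $X$ be a local spectral expander with a sheaf for which the proper links are $\beta$-coboundary expanders. Then $X$ is a $(c_1,c_2)$-small set expander in dimension $k$, where $c_2=\beta^{k+1}/(8(k+1)!)$ and\footnote{Here $\simeq$ hides a factor $3/4$ and an additive term that vanishes with $\lambda$. Theorem~\ref{thm:main} has the exact values.}
\[
c_1\simeq\frac{\beta^{k+1}}{(k+1)!}\quad\text{if $X$ is two-sided},\qquad
c_1\simeq2^{-\binom{k+1}2}\frac{\beta^{k+1}}{(k+1)!}\quad\text{if $X$ is one-sided}.
\]
\end{theorem}

This is not the printed statement of~\cite{KM25}. The first case has its full conclusion under a stronger hypothesis. The second has its hypothesis and its $c_2$, but a smaller $c_1$. Some change is unavoidable, because the printed statement is false.

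\begin{theorem}[Counterexample, informal]\label{thm:informal-example}
For every large $k$, the hypotheses of~\cite{KM25} can be met, with $\lambda=0$ and all $\beta_\ell$ equal to some $\beta$, by a complex and a sheaf that have a non-zero locally minimal $k$-cocycle of weight at most $e^{-k^2/200}\beta^{k+1}$.
\end{theorem}

Thus the best general value of $c_1$ for one-sided expanders with $\lambda=0$ is $2^{-\Theta(k^2)}\beta^{k+1}$. In two natural one-sided cases the loss disappears. For $k=1$ we recover the printed statement in full, and for partite complexes we recover the two-sided bound with $d\lambda$ in place of $\lambda$.

Earlier proofs are of three kinds. The ``fat faces'' method of~\cite{KKL14,EK16,KM21,FK22} gives a value of $c_1$ that is doubly exponentially small in $k$. The arguments of~\cite{KM22,DD24} aim at much larger weights, but treat only cocycles. Finally, \cite{KM25} combines the two by defining ``heavy'' faces, and arguing separately according to whether they carry much of the cochain.

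\paragraph{Our technique.}
Our proof is closest to that of Dikstein and Dinur~\cite{DD24}. For a cocycle $f$, they compare the second moments $a_\ell=\E_{\sigma\in X(\ell)}\norm{f_\sigma}^2$ of its local weights in consecutive dimensions, using an inequality in the links that goes back to~\cite{KM22}. For a general cochain, this inequality has one more term, coming from $\delta f$. In~\cite{KM25} it is applied in this form to the heavy faces. We apply it to \emph{all} faces and carry the extra term along. Up to a spectral error, the two-sided case becomes
\[
\beta_\ell\,a_\ell\le\norm{\delta f}+(\ell+1)\,a_{\ell-1},\qquad a_k=\norm f,\qquad a_{-1}=\norm f^2,
\]
and a telescoping sum finishes the proof. We need no heavy faces, no case analysis, and no count of the $(k+1)$-faces that meet the support of $f$ exactly once. The one-sided case is the same computation with truncated second moments.

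\paragraph{The source of the correction.}
Lemma~3.7 of~\cite{KM25}, which is attributed there to~\cite{DD24}, claims that one-sided expansion suffices for the spectral step with no multiplicative loss. Its proof bounds the second eigenvalue of $(P+P^*)/2$ by that of $P$, for a random walk $P$ that need not be self-adjoint. This inference is invalid, and our example shows that the lemma itself fails. We prove a replacement, Proposition~\ref{prop:spectral}, by exposing one vertex at a time.

\subsection{Discussion}
\paragraph{Constant sheaves.}
Our example uses a non-constant sheaf and a very small $\beta$. It does not refute the lower bounds on cocycles with constant coefficients stated in~\cite{KM22,DD24}. We do not know whether~\eqref{eq:km} is valid for constant sheaves on all one-sided expanders.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:sse} derives the main theorem from two propositions and then proves them. It ends with the cases of $k=1$ and of partite complexes. Section~\ref{sec:example}, which can be read independently of Section~\ref{sec:sse}, contains the counterexample.

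\section{Preliminaries}\label{sec:prelim}
\subsection{Simplicial complexes}
Throughout, $X$ is a finite pure $d$-dimensional simplicial complex with a positive probability distribution on its $d$-faces. We write $X(j)$ for the faces with $j+1$ vertices, so that $X(-1)=\{\emptyset\}$, and we abbreviate $\sigma\cup\{v\}$ to $\sigma v$. The \emph{link} $X_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in X\}$ is weighted by conditioning the random $d$-face to contain $\sigma$.

A \emph{random ordered $j$-face} consists of the first $j+1$ vertices in a uniformly random ordering of a random $d$-face. Its distribution is invariant under permutations. Given an initial segment with vertex set $\sigma$, the remaining vertices form a random ordered face of $X_\sigma$.

\subsection{Spectral expansion}
Let $\lambda\ge0$. A weighted graph is a \emph{$\lambda$-one-sided expander} if all eigenvalues of its normalized adjacency matrix, other than the top one, are at most $\lambda$. It is a \emph{$\lambda$-two-sided expander} if they lie in $[-\lambda,\lambda]$. The complex $X$ is a $\lambda$-one-sided (two-sided) \emph{local spectral expander} if the graph of $X_\sigma$ has the corresponding property whenever $-1\le\dim\sigma\le d-2$.

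Let $(x,y)$ be a random ordered edge of a graph, and let $\phi,\psi$ be real functions on its vertices. Subtracting the means and applying the eigenvalue bound gives
\begin{align}
\E[\phi(x)\phi(y)]&\le(\E\phi)^2+\lambda\E\phi^2&&\text{in a one-sided expander},\label{eq:one}\\
\E[\phi(x)\psi(y)]&\le\E\phi\,\E\psi+\tfrac\lambda2(\Var\phi+\Var\psi)&&\text{in a two-sided expander}.\label{eq:two}
\end{align}
A one-sided expander also mixes two different non-negative functions, at the price of a factor $2$. For $\lambda=0$ this is familiar from correlation bounds for matroids and Lorentzian polynomials~\cite{HSW22,BH20}.

\begin{lemma}\label{lem:factor-two}
In a $\lambda$-one-sided expander, functions $\phi,\psi$ with values in $[0,1]$ satisfy
\[
\E[\phi(x)\psi(y)]\le2\E\phi\,\E\psi+\lambda(\E\phi+\E\psi).
\]
\end{lemma}
\begin{proof}
We may assume that $\mu=\E\phi$ and $\nu=\E\psi$ are positive. The function $h=\nu\phi+\mu\psi$ has mean $2\mu\nu$ and values in $[0,\mu+\nu]$. By~\eqref{eq:one},
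\[
2\mu\nu\E[\phi(x)\psi(y)]\le\E[h(x)h(y)]\le(2\mu\nu)^2+\lambda(\mu+\nu)\cdot2\mu\nu.\qedhere
\]
\end{proof}

\subsection{Sheaves}
A \emph{sheaf} $\cF$ on $X$ attaches a vector space $\cF(\sigma)$, over a fixed field, to each face, and a linear map $\res\sigma\tau:\cF(\sigma)\to\cF(\tau)$ to each inclusion $\sigma\subset\tau$, compatibly with composition. A \emph{$j$-cochain} $f$ chooses a value in $\cF(\sigma)$ for each ordered $j$-face $\sigma$, and changes sign when two vertices are exchanged. Its \emph{weight} $\norm f$ is the probability that it is non-zero on a random $j$-face. Its \emph{coboundary} is given on $\tau=(v_0,\dots,v_{j+1})$ by
\[
\delta f(\tau)=\sum_{i=0}^{j+1}(-1)^i\,\res{\tau\setminus v_i}{\tau}f(\tau\setminus v_i).
\]
We call $f$ a \emph{cocycle} if $\delta f=0$. We write $B^j$ for the space of coboundaries of $(j-1)$-cochains, with $B^{-1}=0$.

\subsection{Coboundary expansion and locally minimal cochains}
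A complex with a sheaf is a \emph{$\beta$-coboundary expander in dimension $j$} if all $j$-cochains $f$ satisfy $\norm{\delta f}\ge\beta\min_{g\in B^j}\norm{f-g}$. A cochain is \emph{minimal} if this minimum is attained at $g=0$.

The link $X_\sigma$ carries the sheaf $\eta\mapsto\cF(\sigma\cup\eta)$. For $\sigma\in X(\ell)$ with $\ell\le k$, the \emph{localization} of a $k$-cochain $f$ is the $(k-\ell-1)$-cochain $f_\sigma(\eta)=f(\sigma,\eta)$ of $X_\sigma$, where $\sigma$ is listed first, in a fixed order. We call $f$ \emph{locally minimal} if $f_\sigma$ is minimal for all such $\sigma\ne\emptyset$.

\section{Small set expansion}\label{sec:sse}

\begin{definition}[Small set expansion]
A complex with a sheaf is a \emph{$(c_1,c_2)$-small set expander in dimension $k$} if $\norm{\delta f}\ge c_2\norm f$ for all locally minimal $k$-cochains $f$ with $\norm f\le c_1$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
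Let $\cF$ be a sheaf on $X$, let $0\le k<d$, and let $\beta_0,\dots,\beta_k\in(0,1]$. Suppose that for $0\le\ell\le k$ the link of every $\ell$-face is a $\beta_\ell$-coboundary expander in dimension $k-\ell-1$. Put $b=\beta_0\dotsb\beta_k/(k+1)!$. Then $X$ is a $(c_1,b/8)$-small set expander in dimension $k$, where
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c_1=\frac34\,b-\frac32(k+2)\lambda$, if $X$ is a $\lambda$-two-sided local spectral expander;
\item $c_1=\frac34\,2^{-\binom{k+1}2}\,b-9\lambda$, if $X$ is a $\lambda$-one-sided local spectral expander.
\end{enumerate}
\end{theorem}

\begin{remark*}
Let us compare this with~\eqref{eq:km}, for $k\ge1$. We have $c_2^{\KM}=b/(k+1)^3\le b/8$. Also $c_1^{\KM}\le\frac b{k+2}-2\lambda$, and the value of $c_1$ in (a) is $\frac34(k+2)$ times the latter quantity. So (a) implies the full conclusion of~\cite{KM25}.
\end{remark*}

For the rest of the section, we keep the hypotheses of the theorem and fix a locally minimal $k$-cochain $f$. To treat both parts together, set
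\[
(\kappa,\varepsilon)=\big(1,\tfrac12(k+2)\lambda\big)\ \text{ in (a)},\qquad(\kappa,\varepsilon)=(2,3\lambda)\ \text{ in (b)}.
\]
Let $\tau=(v_0,\dots,v_k,u)$ be a random ordered $(k+1)$-face, and let $\sigma_\ell=\{v_0,\dots,v_\ell\}$ for $-1\le\ell\le k$. For $\sigma\in X(\ell)$ write
\[
p(\sigma)=\norm{f_\sigma}=\Pr[f(\sigma_k)\ne0\mid\sigma_\ell=\sigma].
\]
The sequence $p(\sigma_{-1}),\dots,p(\sigma_k)$ is a martingale. It starts at $\norm f$ and ends at the indicator of $f(\sigma_k)\ne0$.

We use one consequence of coboundary expansion and one of spectral expansion.

\begin{proposition}[Coboundary step]\label{prop:coboundary}
For $0\le\ell\le k$ and any function $w:X(\ell)\to[0,1]$,
\[
\beta_\ell\E[w(\sigma_\ell)\,p(\sigma_\ell)]\le\norm{\delta f}+(\ell+1)\E[w(\sigma_{\ell-1}u)\,p(\sigma_k)].
\]
\end{proposition}

\begin{proposition}[Spectral step]\label{prop:spectral}
For $0\le\ell\le k$ and any $\rho\in X(\ell-1)$,
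\[
\E[p(\rho u)\,p(\sigma_k)\mid\sigma_{\ell-1}=\rho]\le\kappa^{k-\ell}\,p(\rho)\,\big(p(\rho)+\varepsilon\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $t_k=1$ and $t_{\ell-1}=\kappa^{k-\ell}t_\ell$. The largest of these numbers is $K=t_{-1}=\kappa^{\binom{k+1}2}$. For $-1\le\ell\le k$ and $\sigma\in X(\ell)$, put
\[
w(\sigma)=\min\{1,t_\ell\,p(\sigma)\},\qquad a_\ell=\E[w(\sigma_\ell)\,p(\sigma_\ell)].
\]
(In part (a), simply $K=1$ and $w=p$.) Then $a_k=\norm f$ and $a_{-1}\le K\norm f^2$.

Let $0\le\ell\le k$ and $\rho\in X(\ell-1)$. Bounding $w(\rho u)$ either by $1$ or by $t_\ell\,p(\rho u)$, and using Proposition~\ref{prop:spectral}, we get
\[
\E[w(\rho u)\,p(\sigma_k)\mid\sigma_{\ell-1}=\rho]\le p(\rho)\min\big\{1,\,t_{\ell-1}(p(\rho)+\varepsilon)\big\}\le p(\rho)\big(w(\rho)+K\varepsilon\big).
\]
Averaging over $\rho$ and applying Proposition~\ref{prop:coboundary} gives the recursion
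\begin{equation}\label{eq:recursion}
\beta_\ell\,a_\ell\le\norm{\delta f}+(\ell+1)\big(a_{\ell-1}+K\varepsilon\norm f\big).
\end{equation}
Let $b_\ell=\beta_0\dotsb\beta_\ell/(\ell+1)!$, so that $b_{-1}=1$ and $b_k=b$. Multiply~\eqref{eq:recursion} by $b_{\ell-1}/(\ell+1)$. Since $b_{\ell-1}\le1/\ell!$,
\[
b_\ell a_\ell-b_{\ell-1}a_{\ell-1}\le\frac{\norm{\delta f}}{(\ell+1)!}+\frac{K\varepsilon\norm f}{\ell!}.
\]
Summing over $\ell=0,\dots,k$ yields $b\norm f-K\norm f^2\le2\norm{\delta f}+3K\varepsilon\norm f$, that is,
\[
2\norm{\delta f}\ge\big(b-K(\norm f+3\varepsilon)\big)\norm f.
\]
In both parts $c_1=\frac{3b}{4K}-3\varepsilon$. So if $\norm f\le c_1$, the right-hand side is at least $b\norm f/4$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:coboundary}}
In the sum that defines $\delta f(\tau)$, the terms of the $k$-faces containing $\sigma_\ell$ add up to $\pm\delta(f_{\sigma_\ell})(\tau\setminus\sigma_\ell)$. The other terms belong to the faces $\tau\setminus v_i$ with $0\le i\le\ell$. Hence
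\[
\mathbf 1[\delta(f_{\sigma_\ell})(\tau\setminus\sigma_\ell)\ne0]\le\mathbf 1[\delta f(\tau)\ne0]+\sum_{i=0}^\ell p(\tau\setminus v_i).
\]
Given $\sigma_\ell$, the left-hand side has mean $\norm{\delta(f_{\sigma_\ell})}$. This is at least $\beta_\ell\,p(\sigma_\ell)$, by the minimality of $f_{\sigma_\ell}$ and the coboundary expansion of the link. Now multiply by $w(\sigma_\ell)\in[0,1]$ and take expectations. By permutation invariance, each pair $(\sigma_\ell,\tau\setminus v_i)$ is distributed like $(\sigma_{\ell-1}u,\sigma_k)$, and the proposition follows.\qed

\subsection*{Proof of Proposition~\ref{prop:spectral}}
We expose $\sigma_k$ one vertex at a time. (In the two-sided case, the resulting estimate is a variant of the known bounds for swap walks~\cite{AJT19,DD19}.) Condition on $\sigma_{\ell-1}=\rho$ throughout, and put
\[
q=p(\rho),\qquad r_n=\E[p(\rho u)\,p(\sigma_n)]\quad(\ell-1\le n\le k).
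\]
Both $p(\rho u)$ and $p(\sigma_n)$ have mean $q$. In particular $r_{\ell-1}=q^2$. We have to bound $r_k$.

Let $\ell\le n\le k$. Given $\sigma_{n-1}$, the pair $(u,v_n)$ is a random ordered edge of its link. On the vertices of this link consider $\phi(x)=p(\rho x)$ and $\psi(x)=p(\sigma_{n-1}x)$, and note that $\E\psi=p(\sigma_{n-1})$. When we average over $\sigma_{n-1}$, the quantity $\E[\phi(u)\psi(v_n)]$ becomes $r_n$, the product $\E\phi\,\E\psi$ becomes $r_{n-1}$, and each of $\E\phi$ and $\E\psi$ becomes $q$.

In part (a), inequality~\eqref{eq:two} and $\Var\phi\le\E\phi$ therefore give
\[
r_n\le r_{n-1}+\tfrac\lambda2\big(q+\E[p(\sigma_n)^2]-\E[p(\sigma_{n-1})^2]\big).
\]
Sum over the at most $k+1$ values of $n$. Since $\E[p(\sigma_k)^2]=q$, we get $r_k\le q^2+\frac12(k+2)\lambda q$.

In part (b), we have $\phi=\psi$ when $n=\ell$, so $r_\ell\le q^2+\lambda q$ by~\eqref{eq:one}. For $n>\ell$, Lemma~\ref{lem:factor-two} gives $r_n\le2r_{n-1}+2\lambda q$. Thus $r_n+2\lambda q$ at most doubles at each step, and $r_k\le2^{k-\ell}(q^2+3\lambda q)$.\qed

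\subsection*{Two one-sided cases without the loss}
The proof of Theorem~\ref{thm:main} is now complete. We add two refinements for a $\lambda$-one-sided local spectral expander $X$.

\paragraph{For $k=1$, the constants~\eqref{eq:km} are valid.}
The last proof gives $r_1\le q^2+\lambda q$ for $\ell=1$, and $r_1\le2q^2+4\lambda q$ for $\ell=0$. Proposition~\ref{prop:coboundary} with $w=p$ then yields
\[
\beta_1\norm f\le\norm{\delta f}+2a_0+2\lambda\norm f,\qquad\beta_0a_0\le\norm{\delta f}+2\norm f^2+4\lambda\norm f.
\]
Eliminating $a_0$, we obtain $3\norm{\delta f}\ge(\beta_0\beta_1-4\norm f-8\lambda-2\beta_0\lambda)\norm f$. For $\norm f\le c_1^{\KM}$ this gives $\norm{\delta f}\ge\beta_0\beta_1\norm f/9\ge c_2^{\KM}\norm f$.

\paragraph{For partite complexes, part (a) holds with $d\lambda$ in place of $\lambda$.}
Suppose that the vertices have $d+1$ colors and that each $d$-face contains all of them. As with the colored walks of~\cite{DD19}, we condition on colors. In a link with $D\le d+1$ colors, take mean-zero functions $\phi,\psi$ on two different color classes. Applying~\eqref{eq:one} to their sum, extended by zero, gives
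\[
\tfrac2{D(D-1)}\E[\phi(x)\psi(y)]\le\tfrac\lambda D(\Var\phi+\Var\psi),
\]
where $x,y$ are conditioned to have these two colors. So~\eqref{eq:two} holds for such edges, with $d\lambda$ in place of $\lambda$.

Now repeat the proof of Proposition~\ref{prop:spectral} for part (a), conditioned on the colors of $v_\ell,\dots,v_k,u$. In place of $p(\sigma_n)$ use the martingale $\E[p(\sigma_k)\mid\sigma_n,\text{colors}]$. Let $I$ be the set of colors of $v_\ell,\dots,v_k$ and $c$ the color of $u$, and put $\Gamma(I)=\E[p(\sigma_k)\mid I]$ and $\gamma(c)=\E[p(\rho u)\mid c]$. After averaging over the colors, we get
\[
r_k\le\E[\gamma(c)\Gamma(I)]+\tfrac12(k+2)d\lambda q.
\]
Here $\gamma(c)$ is the average of $\Gamma$ over the color sets that contain $c$. These make up a fraction $\theta=(k-\ell+1)/(d-\ell+1)<1$ of all the sets, and given $c$, the set $I$ is uniform among the others. Hence $\E[\Gamma(I)\mid c]=(q-\theta\gamma(c))/(1-\theta)$, and
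\[
\E[\gamma(c)\Gamma(I)]=\frac{q^2-\theta\E[\gamma(c)^2]}{1-\theta}\le q^2 .
\]
So Proposition~\ref{prop:spectral} holds with $\kappa=1$ and $\varepsilon=\frac12(k+2)d\lambda$. The rest of the proof is unchanged.

\section{A counterexample for one-sided expanders}\label{sec:example}

\begin{theorem}\label{thm:example}
For every sufficiently large $k$ there are a $(k+1)$-dimensional complex $X$, a sheaf of $\F_2$-vector spaces on $X$, and $\beta\in(0,1]$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is a $0$-one-sided local spectral expander;
\item for $0\le\ell\le k$, the link of every $\ell$-face is a $\beta$-coboundary expander in dimension $k-\ell-1$;
\item there is a non-zero locally minimal $k$-cocycle $f$ with $\norm f\le e^{-k^2/200}\beta^{k+1}$.
\end{enumerate}
\end{theorem}

For these parameters $c_1^{\KM}=\beta^{k+1}/(k+2)!$, which exceeds $\norm f$ when $k$ is large. Since $f\ne0$ and $\delta f=0$, this refutes~\cite[Theorem~3.2]{KM25}.

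The idea is that in a one-sided expander, conditioning on a $k$-face can make a vertex exponentially more likely. We build a cycle of $k$-faces in which every step adds such a vertex. The only external result we use is Oppenheim's trickling down theorem~\cite{Opp18}, in the following case: if the graphs of all links of dimension at least $1$, including $X$ itself, are connected, and all $1$-dimensional links are $0$-one-sided expanders, then $X$ is a $0$-one-sided local spectral expander.

\subsection*{Proof of Theorem~\ref{thm:example}}
\paragraph{The complex.}
Let $m=k+1$ and $L=\lceil4m/3\rceil$. The vertices are the elements of $\Z_L$ together with $N$ further vertices, where $N$ will be large in terms of $m$. Attach the unit vector $\xi_j=(\cos\frac{2\pi j}L,\sin\frac{2\pi j}L)$ to $j\in\Z_L$, and the vector $\xi_z=0$ to each further vertex $z$. Put
\[
M(x,y)=1-\tfrac1{10}\langle\xi_x,\xi_y\rangle>0,\qquad\omega(\sigma)=\prod_{\{x,y\}\subseteq\sigma,\ x\ne y}M(x,y).
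\]
The top faces of $X$ are all sets $\tau$ of $m+1$ vertices, with probability proportional to $\omega(\tau)$.

\paragraph{Spectral expansion.}
Let $\rho$ have $m-1$ vertices. In its link, the edge $\{x,y\}$ has weight proportional to $g(x)g(y)M(x,y)$, where $g(x)=\prod_{v\in\rho}M(x,v)$. So the symmetric normalized adjacency matrix of the link is $\Delta A\Delta$, where $\Delta$ is a positive diagonal matrix, and $A$ agrees with $M$ off the diagonal and vanishes on it. If $\sum_xh_x=0$, then
\[
h^{\mathsf T}Ah=-\tfrac1{10}\Big|\sum_xh_x\xi_x\Big|^2-\sum_xM(x,x)h_x^2\le0.
\]
Hence $\Delta A\Delta$ is negative semidefinite on a hyperplane, and its second eigenvalue is at most $0$. The graphs of all links are complete, so trickling down gives (1).

\paragraph{The sheaf and the cocycle.}
For $i\in\Z_L$, consider the arcs
\[
S_i=\{i+1,\dots,i+m\}\in X(k),\qquad T_i=S_i\cup S_{i+1}\in X(k+1).
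\]
Since $m+1<L$, they are all distinct, and $T_i$ contains no $S_j$ other than $S_i$ and $S_{i+1}$. Let $\cF(S_i)=\cF(T_i)=\F_2$, with identity maps from $S_i$ and $S_{i+1}$ to $T_i$. All other spaces and maps are zero. This is a sheaf, because in a chain of three distinct faces the smallest has dimension below $k$ and so carries the zero space.

Define $f(S_i)=1$ for all $i$. Then $\delta f(T_i)=1+1=0$, so $f$ is a non-zero cocycle. As $\cF$ vanishes below dimension $k$, we have $B^{k-\ell-1}=0$ in the link of every $\ell$-face. In particular $f$ is locally minimal.

\paragraph{Coboundary expansion of the links.}
Let $W(\sigma)$ be the sum of $\omega(\tau)$ over the top faces $\tau\supseteq\sigma$. By rotational symmetry, $\omega(S_i)$, $W(S_i)$ and $\omega(T_i)$ do not depend on $i$, and we omit the index. Set
\[
\beta=\frac{\omega(T)}{L\,W(S)}\in(0,1].
\]
Let $\sigma\in X(\ell)$ with $0\le\ell\le k$, and let $h$ be a non-zero $(k-\ell-1)$-cochain of $X_\sigma$. Its support is $\{S_i\setminus\sigma:i\in H\}$ for a non-empty set $H$ of indices with $S_i\supseteq\sigma$. Each of these faces has probability at most $W(S)/W(\sigma)$ in the link, so $\norm h\le L\,W(S)/W(\sigma)$.

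No vertex lies in all the arcs $S_i$, and $\sigma\ne\emptyset$, so $H\ne\Z_L$. Choose $i\in H$ with $i+1\notin H$. Then $\delta h(T_i\setminus\sigma)=1$, and therefore
\[
\norm{\delta h}\ge\frac{\omega(T)}{W(\sigma)}\ge\beta\norm h.
\]
This proves (2).

\paragraph{The weight of the cocycle.}
We have $\norm f\le L\,W(S)/W(\emptyset)$. Fix $m$ and let $N\to\infty$. Adding a further vertex to a set does not change $\omega$, so $W(S)=(1+o(1))N\omega(S)$ and $W(\emptyset)\ge\binom N{m+1}$. With $R=\omega(T)/\omega(S)$, it follows that $\beta=(1+o(1))R/(LN)$ and
\begin{equation}\label{eq:ratio}
\limsup_{N\to\infty}\frac{\norm f}{\beta^m}\le\frac{L^{m+1}(m+1)!\,\omega(S)}{R^m}.
\end{equation}
We estimate $\omega(S)$ and $R$ by the inequalities $s-s^2\le\ln(1+s)\le s$, valid for $|s|\le\frac1{10}$. First,
\[
\ln\omega(S)\le-\frac1{10}\sum_{\{x,y\}\subseteq S,\ x\ne y}\langle\xi_x,\xi_y\rangle=\frac1{20}\Big(m-\Big|\sum_{x\in S}\xi_x\Big|^2\Big)\le\frac m{20}.
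\]
Second, $R=\prod_{j=1}^m\big(1-\frac1{10}\cos\frac{2\pi j}L\big)$, and as $m\to\infty$,
\[
\frac1m\sum_{j=1}^m\cos\frac{2\pi j}L\longrightarrow\int_0^1\cos\frac{3\pi s}2\,ds=-\frac2{3\pi}<-\frac15.
\]
So $\ln R\ge\frac m{50}-\frac m{100}=\frac m{100}$ for large $m$. The right-hand side of~\eqref{eq:ratio} is thus at most $\exp(-m^2/100+O(m\log m))$, which is less than $e^{-k^2/200}$ for large $k$. Taking $N$ large enough gives (3).\qed

\end{document}
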